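\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ag}{\mathfrak{a}}
\newcommand{\eg}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
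\newcommand{\jj}{\mathbf{j}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tOm}{\widetilde{\Omega}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Moment polytopes of invariant real submanifolds\\ of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paradan described the moment polytope of the real part of a K\"ahler Hamiltonian manifold by means of real Ressayre's pairs. We show that this description needs no real structure. It holds for every connected $C^\infty$ submanifold that is stable under a compatible real reductive group and on which the gradient map is proper. In particular, the non-abelian convexity theorem holds for all such submanifolds. The description fails for submanifolds of class $C^k$, for each finite $k$.
\end{abstract}

\tableofcontents

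\section{Introduction}

Let $U$ be a compact connected Lie group with complexification $U_\C$, and fix a $U$-invariant scalar product $\langle-,-\rangle$ on $i\ug$. Let $(M,\Omega,J)$ be a connected K\"ahler manifold, with metric $(-,-)=\Omega(-,J-)$. We call $M$ a \emph{K\"ahler Hamiltonian $U$-manifold} when it carries
\begin{itemize}
\item a holomorphic action of $U_\C$ for which $U$ preserves $\Omega$;
\item a moment map, which we write as a $U$-equivariant map $\mu:M\to i\ug$ with
\begin{equation}\label{eq:grad}
\grad\langle\mu,\beta\rangle(m)=-\beta\cdot m,\qquad \beta\in i\ug .
\end{equation}
\end{itemize}
Here $\beta\cdot m=\frac{d}{dt}\vert_{t=0}e^{t\beta}m$. We do not assume that $M$ is compact or algebraic, or that $\mu$ is proper.

Let $G\subset U_\C$ be a closed connected subgroup that is \emph{compatible}: $G=K\exp(\pg)$, where $K=G\cap U$ and $\pg=\g\cap i\ug$. The orthogonal projection of $\mu$ on $\pg$ is the \emph{gradient map} $\Phi:M\to\pg$. It is $K$-equivariant, and we put $\Phi^\beta=\langle\Phi,\beta\rangle$.

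\begin{definition}
A \emph{gradient $G$-manifold} is a non-empty, connected, $G$-stable $C^\infty$ submanifold $X\subset M$, without boundary, such that $\Phi:X\to\pg$ is proper.
\end{definition}

From now on $\Phi$ denotes the restriction to $X$. Choose a maximal abelian subspace $\ag\subset\pg$ and a closed Weyl chamber $\ag_+$. We study the closed set
$$
\Delta(X)=\Phi(X)\cap\ag_+ .
$$

The best understood case is that of a \emph{real structure}. There $\mu$ is proper, $G$ is the identity component of a real form of $U_\C$, and $X$ is a component of the fixed point set of an anti-holomorphic isometric involution of $M$ that is compatible with the action and with $\mu$.

\begin{theorem}[O'Shea--Sjamaar \cite{OSS}, Paradan \cite{P1}]\label{th:known}
In the case of a real structure, $\Delta(X)$ is convex and locally polyhedral. It is cut out of $\ag_+$ by the inequalities attached to the regular real Ressayre's pairs, and also by those attached to the regular infinitesimal real Ressayre's pairs.
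\end{theorem}

These pairs come from the work of Ressayre \cite{Res} and from its K\"ahler version \cite{P0}. The recent monograph \cite{P2} develops Theorem \ref{th:known} and its applications, still with an involution. Our aim is to prove Theorem \ref{th:known} for \emph{every} gradient $G$-manifold, and to identify the face of $\Delta(X)$ defined by each pair.

\medskip

To our knowledge, even the convexity of $\Delta(X)$ was open in this generality. Heinzner and Sch\"utzdeller \cite{HS} proved it for closed invariant semi-algebraic subsets of a projective space with irreducible Zariski closure. Biliotti, Ghigi and Heinzner \cite{BGH} extended this to Hodge metrics. Windare \cite{W} treated compact Lagrangian submanifolds on which the moment map of $K$ vanishes, and manifolds with two orbits. For abelian $G$, convexity is known for real analytic submanifolds of a projective space \cite{BG} and for coisotropic submanifolds \cite{BW}. The introduction of \cite{BW} records the general abelian case as an open question.

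The obstacle lies in the stratification of $X$ constructed by Heinzner, Schwarz and St\"otzel \cite{HSS}. It can have strata of codimension one, so several strata could a priori be open (see \cite{W}). In \cite{P1} this is excluded by comparing dimensions with the complex strata of Kirwan \cite{Kir}, which requires $X$ to be Lagrangian. We use a plurisubharmonic function on $M\times\overline M$ instead, built from the Kempf--Ness function by the minimum principle of Kiselman \cite{Kis1,Kis2} and Loeb \cite{Loeb}. Since $X$ is only smooth, analytic continuation along $X$ is not available. The new step is a substitute for it: the set where the exponential of this function vanishes to infinite order along $X$ is closed, and it propagates along unstable manifolds. After that, we construct the pairs by the nearest point method of \cite{P1}. Sard's theorem replaces the principal cross-section used there.

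\section{Statement of the main result}

In the whole paper $X$ is a gradient $G$-manifold.

\subsection{A density theorem}

For $c>0$, consider the $G$-stable open set $X_c=G\cdot\{x\in X,\ \|\Phi(x)\|<c\}$. The next result is proved in \S\ref{sec:density}.

\begin{theorem}\label{th:density}
If $X_c$ is non-empty, it is dense in $X$.
\end{theorem}

By Baire's theorem, the semistable set $\bigcap_{c>0}X_c$ is therefore empty or dense.

\subsection{Real Ressayre's pairs}

We recall the notions of \cite{P1}, which make sense on any $X$. Let $\Sigma^+\subset\ag$ be the set of positive restricted roots and $\ngo=\sum_{\alpha\in\Sigma^+}\g_\alpha$. Let $Q=Z_K(\ag)\exp(\ag)\exp(\ngo)$ be the minimal parabolic subgroup, with Lie algebra $\qg$. For $\gamma\in\pg$, let $G_\gamma$ and $K_\gamma$ be its centralizers, and put
$$
P_\gamma=\{g\in G,\ \lim_{t\to+\infty}e^{t\gamma}ge^{-t\gamma}\ \text{exists}\}.
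$$

Let $X^\gamma=\{x\in X,\ \gamma\cdot x=0\}$. The element $\gamma$ acts by a symmetric operator on $\g$, and on $\T_xX$ for $x\in X^\gamma$. A superscript such as $\gamma>0$ denotes the sum of the corresponding eigenspaces. For $\gamma\in\ag$ and $x\in X^\gamma$, the map $Z\mapsto Z\cdot x$ restricts to
$$
\rho^\gamma_x:\ngo^{\gamma>0}\longrightarrow(\T_xX)^{\gamma>0}.
$$

A \emph{pair} $(\gamma,\Cc)$ consists of a non-zero $\gamma\in\ag$ and a non-empty union $\Cc$ of components of $X^\gamma$ on which $\Phi^\gamma$ takes a single value $\langle\Phi(\Cc),\gamma\rangle$. Its Bia\l ynicki-Birula submanifold is
$$
\Cc^-=\{x\in X,\ \lim_{t\to+\infty}e^{t\gamma}x\in\Cc\}.
$$
If $\Cc$ is $G_\gamma$-stable, then $\Cc^-$ is $P_\gamma$-stable and the action gives a map ${\rm q}_\gamma:Q\times_{Q\cap P_\gamma}\Cc^-\to X$.

\begin{definition}
A pair $(\gamma,\Cc)$ is
\begin{itemize}
\item \emph{dominant} if $Q\,\Cc^-$ has non-empty interior in $X$;
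\item an \emph{infinitesimal real Ressayre's pair} if $\Cc$ is connected and $\rho_x^\gamma$ is bijective for some $x\in\Cc$;
\item a \emph{real Ressayre's pair} if $\Cc$ is $G_\gamma$-stable and there is a dense open $Q\cap P_\gamma$-stable subset $\Uc\subset\Cc^-$, meeting $\Cc$, such that ${\rm q}_\gamma$ maps $Q\times_{Q\cap P_\gamma}\Uc$ diffeomorphically onto a dense open subset of $X$.
\end{itemize}
\end{definition}

Pairs of the last two kinds are dominant. For the infinitesimal ones, this is because $Q\times\Cc^-\to X$ is a submersion at $(e,x)$.

An element $\gamma\in\ag$ is \emph{rational} if $\exp(2\pi iq\gamma)=e$ for some integer $q\geq1$. We say that $\ag$ is rational if it is spanned by such elements. This always holds for a real structure. For $S\subset X$, put $\dim_\pg(S)=\min_{x\in S}\dim\pg_x$, where $\pg_x=\{\beta\in\pg,\ \beta\cdot x=0\}$.

\begin{definition}
A pair $(\gamma,\Cc)$ is \emph{regular} if $\dim_\pg(\Cc)-\dim_\pg(X)\in\{0,1\}$ and if, whenever $\ag$ is rational, $\gamma$ is rational.
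\end{definition}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $X$ be any gradient $G$-manifold.
\begin{enumerate}
\item[{\rm (A)}] $\Delta(X)$ is convex and locally polyhedral. It is a convex polytope if $X$ is compact.
\item[{\rm (B)}] For $\xi\in\ag_+$, the following are equivalent:
\begin{enumerate}
\item[1.] $\xi\in\Delta(X)$;
\item[2.] $\langle\xi,\gamma\rangle\geq\langle\Phi(\Cc),\gamma\rangle$ for all dominant pairs $(\gamma,\Cc)$;
\item[3.] this inequality holds for all regular infinitesimal real Ressayre's pairs;
\item[4.] this inequality holds for all regular real Ressayre's pairs.
\end{enumerate}
\item[{\rm (C)}] For a dominant pair $(\gamma,\Cc)$, the (possibly empty) face of $\Delta(X)$ on which equality holds is $\Phi(\Cc)\cap\ag_+$.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm For a real structure, (B) gives back the description of \cite{P1}. For $G=\exp(\ag)$, (A) answers the question of \cite{BW}. The Appendix shows that (B) is false if $C^\infty$ is weakened to $C^k$. As in \cite{P1}, we do not claim that the lists in (B) are irredundant.}
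\end{remark}

\section{Density of the sets $X_c$}\label{sec:density}

We use the structure theory of real reductive groups freely \cite[Ch.~VII]{Kn}. In particular $G=KP_\gamma^0$ and $K\cap P_\gamma=K_\gamma$, and for $\gamma\in\ag$ we have $G_\gamma=G_\gamma^0Z_K(\ag)=K_\gamma^0(Q\cap G_\gamma)$. The superscript $0$ denotes the identity component.

Put $f=\frac12\|\Phi\|^2$. By (\ref{eq:grad}), $\Phi^\gamma(e^{t\gamma}x)$ is non-increasing in $t$, and $-\grad f(x)=\Phi(x)\cdot x$. Since $f$ is proper, the flow of $-\grad f$ exists for all $t\geq0$. It preserves each $G$-orbit.

\subsection{Linear charts and Bia\l ynicki-Birula submanifolds}

Let $\gamma\in\pg$ and $x\in X^\gamma$. Let $\Lc$ be the operator defined by $\gamma$ on $\T_xX$, which is minus the Hessian of $\Phi^\gamma$. We write $v=v^-+v^0+v^+$ according to the signs of its eigenvalues.

There is a chart $\chi$ from a ball around $0$ in $\T_xX$ onto a neighbourhood of $x$ in $X$, tangent to the identity, in which the vector field of $\gamma$ is $v\mapsto\Lc v$. Indeed, the closure of $\exp(i\R\gamma)$ is a compact torus fixing $x$. Averaging gives an equivariant holomorphic chart of $M$ with values in $\T_xM$, in which the vector field of $\gamma$ is linear. Restrict this chart to $X$ and compose with the orthogonal projection $\T_xM\to\T_xX$, which commutes with $\gamma$. The result is $\chi^{-1}$. We have
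\begin{equation}\label{eq:taylor}
\Phi^\gamma(\chi(v))=\Phi^\gamma(x)-\tfrac12(\Lc v,v)+O(|v|^3).
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $r>0$ be small, and let $v_j\to0$ with $v_j^+\neq0$. After passing to a subsequence, there are $t_j\geq0$ such that $e^{t_j\gamma}\chi(v_j)=\chi(e^{t_j\Lc}v_j)$ and $e^{t_j\Lc}v_j$ tends to a vector of norm $r$ in $(\T_xX)^{\gamma>0}$.
\item If $v$ is small enough and $\Phi^\gamma(e^{t\gamma}\chi(v))\geq\Phi^\gamma(x)$ for all $t\geq0$, then $v^+=0$. If $v^+=0$, then $e^{t\gamma}\chi(v)$ tends to $\chi(v^0)$, which lies in the component of $X^\gamma$ through $x$.
\item Suppose $\gamma=\Phi(x)$. Then $W=(\g\cdot x)^\perp\subset\T_xX$ is $\Lc$-stable, and $f(\chi(w))<f(x)$ for all small non-zero $w\in W^{\gamma>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, choose $t_j$ with $|e^{t_j\Lc}v_j^+|=r$; the other components do not grow. Point 2 follows from 1 and (\ref{eq:taylor}). For 3, the symmetric operator $\Lc$ preserves $\g\cdot x$, hence $W$. Moreover $f=\frac12\|\Phi-\gamma\|^2+\Phi^\gamma-\frac12\|\gamma\|^2$, and $d\Phi_x$ vanishes on $W$ by (\ref{eq:grad}). Thus $f(\chi(w))=f(x)-\frac12(\Lc w,w)+O(|w|^3)$ on $W$.
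\end{proof}

Let $\Cc$ be a union of components of $X^\gamma$ on which $\Phi^\gamma$ is constant. By point 2, $\Cc^-$ coincides near $x\in\Cc$ with $\chi(\{v^+=0\})$. Transporting this by the flow, we see that $\Cc^-$ is an embedded submanifold and that the limit map $\Cc^-\to\Cc$ is a submersion. For $x\in\Cc$ we have $\T_x\Cc^-=(\T_xX)^{\gamma\leq0}$.

The set $\Cc^-$ is $P_\gamma^0$-stable, and $\Phi^\gamma\geq\langle\Phi(\Cc),\gamma\rangle$ on it. Since $G=KP_\gamma^0$, we obtain
\begin{equation}\label{eq:weight}
\|\gamma\|\,\|\Phi(gy)\|\geq\langle\Phi(\Cc),\gamma\rangle,\qquad g\in G,\ y\in\Cc^- .
\end{equation}

\subsection{A plurisubharmonic function on $M\times\overline M$}

We embed $M$ diagonally in its usual complexification $\tM=M\times\overline M$. We give $\tM$ half the product metric, with K\"ahler form $\tOm$, and we give $i\ug\oplus i\ug$ half the product scalar product. The group $U_\C\times U_\C$ acts holomorphically on $\tM$ when its Lie algebra has the complex structure $\jj=(i,-i)$. Embed $\g$ diagonally in this Lie algebra and set
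$$
\hg=\g\oplus\jj\g=\lgo\oplus\eg,\qquad \lgo=\kg\oplus\jj\pg\subset\ug\oplus\ug,\qquad \eg=\jj\lgo=\pg\oplus\jj\kg .
$$
Let $H$ be the simply connected complex group with Lie algebra $\hg$, and $L$ its connected subgroup with Lie algebra $\lgo$. Then $H$ acts holomorphically on $\tM$, and $L$ acts by isometries. Since $G$ is connected, each of its elements acts as some element of $H$.

Let $\tPhi(m,m')$ be the orthogonal projection of $(\mu(m),\mu(m'))$ on $\eg$. The map $\tPhi$ is $L$-equivariant and satisfies (\ref{eq:grad}) for $\beta\in\eg$. Diagonal vectors are orthogonal to $\jj\kg$, so
$$
\tPhi=\Phi\quad\text{on } X.
$$

We have $L=L_1\times\R^l$ and $H=(L_1)_\C\times\C^l$ with $L_1$ compact and semisimple. Thus $L\backslash H$ is a complete simply connected manifold of non-positive curvature, with geodesics $t\mapsto Le^{t\beta}h$, $\beta\in\eg$. Let $|h|$ be the distance from $L$ to $Lh$, so that $|\ell e^\beta|=\|\beta\|$ for $\ell\in L$.

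The Kempf--Ness function (see \cite{Mun}) is the smooth function $\Psi:\tM\times H\to\R$ defined by $\Psi(n,e)=0$ and
\begin{equation}\label{eq:KN}
\tfrac{d}{dt}\vert_{t=0}\Psi(n,e^{tZ}h)=-\langle\tPhi(hn),Z_\eg\rangle,\qquad Z\in\hg .
\end{equation}
Here $Z_\eg$ is the component of $Z$ in $\eg$. The right side is a closed $1$-form on $H$, by (\ref{eq:grad}) and equivariance, so $\Psi$ exists. The function $\Psi(n,-)$ descends to a convex function on $L\backslash H$, and $\Psi(n,h'h)=\Psi(n,h)+\Psi(hn,h')$.

We write $d^cF=-dF\circ J$, and psh for plurisubharmonic. The constant $-\infty$ counts as psh. A \emph{potential} is a smooth function $\rho$ on an open set $V\subset\tM$ with $dd^c\rho=\tOm$. The next lemma is classical (compare \cite{AL}).

\begin{lemma}\label{lem:psh}
The function $h\mapsto|h|$ is psh on $H$. For any potential $\rho$, the function $\rho(n)+\Psi(n,h)$ is psh on $V\times H$.
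\end{lemma}

\begin{proof}
Let $\pi_\lambda$ be an irreducible holomorphic representation of $H$, unitary on $L$, with highest weight $\lambda\neq0$. For $\beta$ dominant and $\ell,\ell'\in L$, we have $\log\|\pi_\lambda(\ell e^\beta\ell')\|=\langle\lambda,\beta\rangle$. The directions of these weights are dense in the chamber. So the continuous function $|h|$ is the supremum of the psh functions $\|\lambda\|^{-1}\log\|\pi_\lambda(h)\|$, and it is psh.

Let ${\rm a}(n,h)=hn$. For $Z\in\lgo$, let $\hat Z$ be the vector field on $\tM\times H$ generated by left translations on $H$. It preserves $d^c\Psi$, so (\ref{eq:KN}) and (\ref{eq:grad}) give
$$
\iota_{\hat Z}dd^c\Psi=-d\big(d^c\Psi(\hat Z)\big)=-d\langle\tPhi\circ{\rm a},\jj Z\rangle=\iota_{\hat Z}{\rm a}^*\tOm .
$$
The closed $(1,1)$-form ${\rm a}^*\tOm-dd^c\Psi$ is thus annihilated by all $\hat Z$ and $J\hat Z$, so it is pulled back from $\tM$. Its restriction to $\tM\times\{e\}$ is $\tOm$. Therefore $dd^c(\rho+\Psi)={\rm a}^*\tOm\geq0$.
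\end{proof}

Fix $c>0$ and define
$$
u(n)=\inf_{h\in H}\big(\Psi(n,h)+c|h|\big)\in[-\infty,0],\qquad \kappa=e^u:\tM\to[0,1].
$$
The term $c|h|$ is modelled on Kiselman's attenuation of singularities \cite{Kis2}. Point 3 below is a case of the Kiselman--Loeb minimum principle, which we prove directly.

\begin{proposition}\label{prop:u}
\begin{enumerate}
\item If $\|\tPhi(n)\|\leq c$, then $u(n)=0$.
\item $u(hn)+\Psi(n,h)-c|h|\leq u(n)\leq u(hn)+\Psi(n,h)+c|h|$ for all $h\in H$.
\item For any potential $\rho$, the function $\rho+u$ is psh.
\end{enumerate}
\end{proposition}

\begin{proof}
Convexity gives $\Psi(n,e^\beta)\geq-\langle\tPhi(n),\beta\rangle$, whence 1. Point 2 follows from the cocycle relation and from $\big||h'h|-|h'|\big|\leq|h|$.

For $\epsilon>0$, put
$$
F_\epsilon(n,h)=\rho(n)+\Psi(n,h)+c\sqrt{\epsilon+|h|^2}+\epsilon|h|^2 .
$$
This function is smooth, and it is psh by Lemma \ref{lem:psh}. For fixed $n$, its Hessian on $L\backslash H$ is at least $2\epsilon$. It therefore has a unique minimum point there, which depends smoothly on $n$. Let $u_\epsilon(n)$ be the minimum value. As $\epsilon$ decreases to $0$, $u_\epsilon$ decreases to $\rho+u$. It suffices to show that $u_\epsilon$ is psh.

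Take holomorphic coordinates $z$ centred at any point. Write the minimum point as $Le^{\beta(z)}h_0$, with $\beta(z)\in\eg$ and $\beta(0)=0$, and let $B=d\beta_0$. The map $B'(z)=B(z)-\jj B(iz)$ is complex linear with values in $\hg$, and its $\eg$-component is $B(z)$. So $Le^{B'(z)}h_0$ is at distance $O(|z|^2)$ from the minimum point, and
$$
F_\epsilon(z,e^{B'(z)}h_0)=u_\epsilon(z)+O(|z|^4).
$$
The left side is psh in $z$. Hence the Levi form of $u_\epsilon$ at $0$ is non-negative.
\end{proof}

\subsection{H\"older estimates}

The sets $X_c$ increase with $c$, and they are non-empty exactly when $c>\min\|\Phi\|$. By Sard's theorem, it is enough to prove Theorem \ref{th:density} when $c^2/2$ is not a critical value of $f$. We assume this for the rest of \S\ref{sec:density}.

\begin{proposition}\label{prop:holder}
We have $X_c=\{y\in X,\ \kappa(y)>0\}$. For each $R>c$ there are $C>0$ and $\theta\in(0,1]$ such that
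\begin{align}
\kappa(n)&\leq C\big(\kappa(y)+\dist(y,n)\big)^\theta,\label{eq:H1}\\
\kappa(y)&\leq C\big(\kappa(n)+\dist(y,n)\big)^\theta\label{eq:H2}
\end{align}
for all $n\in\tM$ and all $y\in X$ with $\|\Phi(y)\|\leq R$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,c)$ such that the compact shell $\{c-\eta\leq\|\Phi\|\leq c+\eta\}$ contains no critical point of $f$. There is a constant $t_0$ bounding the time that any trajectory of $-\grad f$ spends in this shell.

Let $y_t$ be the trajectory starting at $y$. It stays in the compact set $X(R)=\{\|\Phi\|\leq R\}$, and $a(t)=\|\Phi(y_t)\|$ is non-increasing. Put
$$
\tau=\inf\{t\geq0,\ a(t)\leq c-\eta\}\in[0,\infty].
$$
Define $h_t\in H$ by $h_0=e$ and $\dot h_th_t^{-1}=\Phi(y_t)$. Then $y_t=h_ty$. With $n_t=h_tn$, we have
\begin{equation}\label{eq:path}
|h_t|\leq\int_0^ta(s)\,ds,\qquad \Psi(n,h_t)=-\int_0^t\langle\tPhi(n_s),\Phi(y_s)\rangle\,ds .
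\end{equation}

Choose $\delta>0$ smaller than the injectivity radius of $\tM$ along $X(R)$, and such that $\|\tPhi(n')-\Phi(y')\|\leq\eta/2$ whenever $y'\in X(R)$ and $\dist(y',n')\leq\delta$. The closed $\delta$-neighbourhood of $X(R)$ is compact. Let $\Lambda>0$ bound, on this neighbourhood, the covariant derivatives of the vector fields of all $\beta\in\pg$ with $\|\beta\|\leq R$.

Since $\kappa\leq1$, we may assume $\dist(y,n)<\delta$. The curves $y_t$ and $n_t$ follow the same time-dependent vector field. By Gronwall's lemma, $\dist(y_t,n_t)\leq\delta$ for $t\leq t_*$, where $t_*\in(0,\infty]$ is given by
$$
e^{-t_*}=\big(\dist(y,n)/\delta\big)^{1/\Lambda}.
$$

If $0\leq s<\min(t_*,\tau-t_0)$, then $a(s)\geq c+\eta$, and so
$$
-\langle\tPhi(n_s),\Phi(y_s)\rangle+c\,a(s)\leq-a(s)\big(a(s)-\eta/2-c\big)\leq-c\eta/2 .
$$
By (\ref{eq:path}) and the definition of $u$, we get
\begin{equation}\label{eq:up}
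\kappa(n)\leq\max\big(e^{-t_*},e^{t_0-\tau}\big)^{c\eta/2}.
\end{equation}
This also holds when $\tau\leq t_0$, since $\kappa\leq1$.

If $\tau$ is finite and $\tau\leq t_*$, then $\|\tPhi(n_\tau)\|\leq c$. Points 1 and 2 of Proposition \ref{prop:u}, with (\ref{eq:path}), give $u(n)\geq-A\tau$, where $A=R(R+\eta+c)$. So in all cases
\begin{equation}\label{eq:low}
e^{-\tau}\leq\max\big(e^{-t_*},\kappa(n)^{1/A}\big).
\end{equation}

Now (\ref{eq:up}) for $n$ and (\ref{eq:low}) for $n=y$ give (\ref{eq:H1}). In the same way, (\ref{eq:up}) for $n=y$ and (\ref{eq:low}) for $n$ give (\ref{eq:H2}).

Finally, if $\kappa(y)>0$, then $\tau$ is finite by (\ref{eq:up}), so $y\in X_c$. The converse follows from points 1 and 2 of Proposition \ref{prop:u}.
\end{proof}

\subsection{Flat points}

\begin{definition}
A point $x\in X$ is \emph{flat} if, for every $k\geq1$, there is a constant $C_k$ such that $\kappa(y)\leq C_k\dist(x,y)^k$ for all $y$ in a neighbourhood of $x$ in $X$. We denote by $\Fc$ the set of flat points.
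\end{definition}

By point 2 of Proposition \ref{prop:u}, $\Fc$ is $G$-stable. By Proposition \ref{prop:holder},
\begin{equation}\label{eq:sandwich}
X\setminus\overline{X_c}\ \subset\ \Fc\ \subset\ X\setminus X_c .
\end{equation}
We need a form of the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $w\leq0$ be subharmonic on the unit disc, and let $b>0$. If $w(t)\leq b\log|t|+O(1)$ as $t\to0$ in $\R$, then $w(\zeta)\leq b\log|\zeta|$ on the whole disc.
\end{lemma}

\begin{proof}
The function $v=w-b\log|\zeta|$ is subharmonic away from $0$. It is at most some constant $C$ on the circle $|\zeta|=\frac12$ and on $[-\frac12,\frac12]\setminus\{0\}$. For $\epsilon>0$, the function $v-\epsilon\,{\rm Re}\big((\zeta/i)^{-1/2}\big)$ on the upper half-disc of radius $\frac12$ tends to $-\infty$ at $0$. By the maximum principle it is at most $C$. Let $\epsilon\to0$, and treat the lower half-disc likewise. Then $v$ is bounded above near $0$, so it extends subharmonically to the disc. Its upper limit at the unit circle is at most $0$, so $v\leq0$.
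\end{proof}

\begin{proposition}\label{prop:closed}
The set $\Fc$ is closed in $X$.
\end{proposition}

\begin{proof}
Let $x_j\in\Fc$ tend to $x$. Fix $R>\max(c,\|\Phi(x)\|)$, with the exponent $\theta$ of Proposition \ref{prop:holder}. Choose a holomorphic coordinate domain $V\subset\tM$ around $x$ with a bounded potential $\rho$. Choose a smooth parametrization $\varphi$ of $X$ near $x$ by a ball of $\R^m$, with $\varphi(0)=x$ and $\varphi(s_j)=x_j$.

Fix $k\geq1$. Let $\varphi_j$ be the Taylor polynomial of degree $k$ at $0$ of $s\mapsto\varphi(s_j+s)$, computed in the coordinates of $V$. We view it as a holomorphic map on $\C^m$. There are $r>0$ and $C_1$ such that, for all large $j$, the map $\varphi_j$ sends the complex ball $\{|z|<r\}$ into $V$ and
\begin{equation}\label{eq:jet}
\dist\big(\varphi_j(s),\varphi(s_j+s)\big)\leq C_1|s|^k,\qquad s\in\R^m,\ |s|<r .
\end{equation}

Since $x_j$ is flat, (\ref{eq:H1}) and (\ref{eq:jet}) give $\kappa(\varphi_j(s))=O(|s|^{k\theta})$ for real $s\to0$. The constant here may depend on $j$. To remove this dependence, take a unit vector $\nu\in\R^m$ and apply Lemma \ref{lem:schwarz} to
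$$
w(\zeta)=(\rho+u)\big(\varphi_j(r\zeta\nu)\big)-\sup\rho .
$$
We obtain
$$
\kappa(\varphi_j(s))\leq e^{\sup\rho-\inf\rho}\,(|s|/r)^{k\theta},\qquad s\in\R^m,\ |s|<r .
$$
By (\ref{eq:H2}) and (\ref{eq:jet}), there is $C_2$, independent of $j$, such that $\kappa(\varphi(s))\leq C_2|s-s_j|^{k\theta^2}$ whenever $|s-s_j|<r$. Letting $j\to\infty$ gives $\kappa(\varphi(s))\leq C_2|s|^{k\theta^2}$ for $|s|<r$. Since $\theta$ does not depend on $k$, the point $x$ is flat.
\end{proof}

\begin{proposition}\label{prop:propagate}
Let $\gamma\in\pg$ and $x\in\Fc\cap X^\gamma$, with linear chart $\chi$. Then $\chi(w)\in\Fc$ for every small $w\in(\T_xX)^{\gamma>0}$.
\end{proposition}

\begin{proof}
We may assume $w\neq0$. Let $b$ be the smallest positive eigenvalue of $\Lc$, and let $\Lambda=\|\Lc\|\geq b$. Take a small $\epsilon>0$, a vector $v$ with $|v-w|\leq\epsilon$, and $t=\frac{1}{2\Lambda}\log(1/\epsilon)$. For $0\leq s\leq t$,
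$$
|e^{-s\Lc}v|\leq e^{-bs}|w|+\epsilon^{1/2}.
$$
So this path stays in a fixed compact part of the chart, and $|e^{-t\Lc}v|=O(\epsilon^{b/(2\Lambda)})$. Since $\Phi$ is bounded there, (\ref{eq:KN}) and point 2 of Proposition \ref{prop:u} give
$$
\kappa(\chi(v))\leq e^{Ct}\kappa\big(\chi(e^{-t\Lc}v)\big),
$$
with $C$ independent of $\epsilon$ and $v$. As $x$ is flat, the right side is $O(\epsilon^{(kb-C)/(2\Lambda)})$ for every $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:density}}

Suppose that $X_c$ is neither empty nor dense. By (\ref{eq:sandwich}) and Proposition \ref{prop:closed}, the connected manifold $X$ is the union of the non-empty closed sets $\Fc$ and $\overline{X_c}$. Their intersection is therefore non-empty. It is also closed and $G$-stable. Let $x$ minimize the proper function $f$ on $\Fc\cap\overline{X_c}$, and put $\gamma=\Phi(x)$. The flow of $-\grad f$ preserves this set, so $\gamma\cdot x=0$. By (\ref{eq:sandwich}), $\|\gamma\|\geq c$.

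Let $\chi$ be the linear chart at $x$, and $W=(\g\cdot x)^\perp$. The map $(g,w)\mapsto g\chi(w)$, defined near $(e,0)$ in $G\times W$, is a submersion at that point. Since $x\in\overline{X_c}$, there is a sequence $w_j\to0$ in $W$ with $\chi(w_j)\in X_c$.

We have $w_j^+\neq0$. Otherwise $e^{t\gamma}\chi(w_j)$ would converge to a point of the component of $X^\gamma$ through $x$, on which $\Phi^\gamma=\|\gamma\|^2$. Then (\ref{eq:weight}) would give $\|\Phi\|\geq\|\gamma\|\geq c$ on the whole orbit of $\chi(w_j)$.

By point 1 of Lemma \ref{lem:local}, there is a small non-zero $w\in W^{\gamma>0}$ with $\chi(w)\in\overline{X_c}$. By Proposition \ref{prop:propagate}, $\chi(w)\in\Fc$. By point 3 of Lemma \ref{lem:local}, $f(\chi(w))<f(x)$. This contradicts the choice of $x$. \qed

\section{Geometric properties of pairs}

\subsection{The shifting trick}

Let $\xi\in\ag_+$ and $o=-\xi$. The orbit $Uo\subset i\ug$ is a K\"ahler Hamiltonian $U$-manifold whose moment map is the inclusion. The stabilizer of $o$ in $G$ is $P_{-\xi}$. It contains $Q$, and it equals $Q$ when $\xi$ is interior to $\ag_+$. Hence $\Oc=Ko=Go$ is $G$-stable, and
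$$
Y=X\times\Oc,\qquad \Phi_Y(x,ko)=\Phi(x)-k\xi,
$$
is a gradient $G$-manifold. If $V\subset X$ is open, then $G(V\times\{o\})$ is open in $Y$.

Let $\gamma\in\ag$. The orbit $G_\gamma o=K_\gamma^0o$ is compact, with tangent space $(\T_o\Oc)^{\gamma=0}$ at $o$. It is therefore the component of $\Oc^\gamma$ through $o$. Its Bia\l ynicki-Birula submanifold is $P_\gamma o$: this orbit is open in it by dimension, contains $G_\gamma o$, and is stable under the flow.

We recall the classical inequality
\begin{equation}\label{eq:chamber}
\|k\eta-\xi\|\geq\|\eta-\xi\|,\qquad k\in K,\ \eta\in\ag_+ .
\end{equation}
When $\xi$ is interior to $\ag_+$, equality forces $k\eta=\eta$.

\subsection{Inequalities and faces of dominant pairs}

For well covering pairs of complex projective varieties, the description of the face below is due to Ressayre \cite{Res}.

\begin{proposition}\label{prop:dominant}
Let $(\gamma,\Cc)$ be a dominant pair and $\xi\in\Delta(X)$. Then $\langle\xi,\gamma\rangle\geq\langle\Phi(\Cc),\gamma\rangle$, with equality if and only if $\xi\in\Phi(\Cc)$.
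\end{proposition}

\begin{proof}
The map $\Phi_Y$ vanishes somewhere, and $G(\Cc^-\times\{o\})=G(Q\,\Cc^-\times\{o\})$ has non-empty interior in $Y$. By Theorem \ref{th:density} for $Y$ and Baire's theorem, some $y\in\Cc^-\times\{o\}$ satisfies $\inf_{g\in G}\|\Phi_Y(gy)\|=0$. We have $y\in\Dc^-$, where $\Dc=\Cc_1\times K_\gamma^0o$ and $\Cc_1$ is a component of $\Cc$. Then (\ref{eq:weight}) gives
$$
0\geq\langle\Phi_Y(\Dc),\gamma\rangle=\langle\Phi(\Cc),\gamma\rangle-\langle\xi,\gamma\rangle .
$$

Suppose that equality holds. Since $G=KP_\gamma^0$ and $\Phi_Y$ is proper, there are $p_j\in P^0_\gamma$ such that $p_jy$ tends to a point $z$ with $\Phi_Y(z)=0$. The points $p_jy$ lie in $\Dc^-$, where $\Phi_Y^\gamma\geq0$. Hence $\Phi_Y^\gamma(e^{t\gamma}z)\geq0=\Phi_Y^\gamma(z)$ for $t\geq0$, which forces $z\in Y^\gamma$. By point 2 of Lemma \ref{lem:local}, for large $j$ the limit of $e^{t\gamma}p_jy$ lies in the component of $Y^\gamma$ through $z$. So $z\in\Dc$. Write $z=k(x,o)$ with $k\in K_\gamma^0$ and $x\in\Cc_1$. Then $\Phi(x)=\xi$. The converse is clear.
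\end{proof}

\subsection{Construction of real Ressayre's pairs}

The next statement extends the construction of \cite[\S4.2]{P1}. We do not know yet that $\Delta(X)$ is convex.

\begin{theorem}\label{th:construction}
Let $\xi\notin\Delta(X)$ be interior to $\ag_+$. Let $\xi'$ be a point of $\Delta(X)$ nearest to $\xi$, and put $\gamma=\xi'-\xi$.
\begin{enumerate}
\item Every $x\in\Phi^{-1}(\xi')$ lies in $X^\gamma$, and $\rho_x^\gamma$ is bijective.
\item $\langle\eta-\xi',\gamma\rangle\geq0$ for all $\eta\in\Delta(X)$. In particular, $\xi'$ is the only nearest point.
\item Let $\Cc$ be the union of the components of $X^\gamma$ that meet $\Phi^{-1}(\xi')$. Then $(\gamma,\Cc)$ is a real Ressayre's pair.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Point 1.} By (\ref{eq:chamber}), the point $y=(x,o)$ minimizes $\|\Phi_Y\|$, and $\Phi_Y(y)=\gamma$. So $\gamma\cdot y=0$. By point 3 of Lemma \ref{lem:local}, the map
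\begin{equation}\label{eq:iso}
\g^{\gamma>0}\longrightarrow(\T_yY)^{\gamma>0}=(\T_xX)^{\gamma>0}\oplus(\g/\qg)^{\gamma>0}
\end{equation}
is onto. Its kernel is spanned by eigenvectors of $\gamma$. Let $Z=Z_\kg+Z_\pg$ be a non-zero eigenvector with eigenvalue $a>0$. Then $[\gamma,Z_\kg]=aZ_\pg$ and $[\gamma,Z_\pg]=aZ_\kg$, so $Z_\pg\neq0$ and
$$
\langle d\Phi_Y(Z\cdot y),Z_\pg\rangle=-a\|Z_\pg\|^2-|Z_\pg\cdot y|^2<0 .
$$
Thus (\ref{eq:iso}) is bijective. The preimage of the first summand is $\qg^{\gamma>0}=\ngo^{\gamma>0}$, so $\rho_x^\gamma$ is bijective.

\emph{Point 2.} Apply Proposition \ref{prop:dominant} to the infinitesimal pair given by point 1.

\emph{Point 3.} The set $\Cc$ is stable under $G_\gamma=G_\gamma^0Z_K(\ag)$. Put $\Dc=\Cc\times G_\gamma o$, so that $\Dc^-=\Cc^-\times P_\gamma o$. Consider the $G$-equivariant map
$$
\pi:E=G\times_{P_\gamma}\Dc^-=K\times_{K_\gamma}\Dc^-\longrightarrow Y .
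$$
By point 2 and (\ref{eq:chamber}), the minimum set of $\|\Phi_Y\|$ is $KS$, where
$$
S=\Phi_Y^{-1}(\gamma)=K_\gamma\big(\Phi^{-1}(\xi')\times\{o\}\big)\subset\Dc .
$$
The map $\pi$ is injective on the compact set $K\times_{K_\gamma}S$, as one sees by applying $\Phi_Y$. It is a local diffeomorphism at each point of this set, because (\ref{eq:iso}) is bijective. So $\pi$ is an open embedding on some open neighbourhood $\Vc$ of $K\times_{K_\gamma}S$.

On $\Dc^-$ we have $\Phi_Y^\gamma\geq\|\gamma\|^2$, and hence $\|\Phi_Y-\gamma\|^2\leq\|\Phi_Y\|^2-\|\gamma\|^2$. Recall that $\Phi_Y$ is proper and that $\Dc^-$ is embedded. Thus, for $c>\|\gamma\|$ close enough to $\|\gamma\|$, the set $B=\{\|\Phi_Y\|<c\}$ satisfies $B\subset\pi(\Vc)$ and $\pi^{-1}(B)\subset\Vc$. So $\pi$ is a diffeomorphism over $B$. By equivariance it is a diffeomorphism over $Y_c=GB$. This open set is dense in $Y$ by Theorem \ref{th:density}.

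Next we show that $Y_c\cap\Dc^-$ is dense in $\Dc^-$. The group $G_\gamma^0$ is compatible. At points of $Y^\gamma$ the moment map commutes with $\gamma$. So does $\Phi_Y$, because the projection $i\ug\to\pg$ commutes with $({\rm ad}\,\gamma)^2$. Each component of $\Dc$ is therefore a gradient $G_\gamma^0$-manifold with gradient map $\Phi_Y$, and it meets $S$. By Theorem \ref{th:density} for $G_\gamma^0$, the set $Y_c\cap\Dc$ is dense in $\Dc$. Its preimage under the submersion $\Dc^-\to\Dc$ is dense in $\Dc^-$. This preimage lies in $Y_c$, since $Y_c$ is open and $G$-stable.

Let $\Wc=\{x\in X,\ (x,o)\in Y_c\}$ and $\Uc=\Wc\cap\Cc^-$. Since $G$ is transitive on $\Oc$, the $Q$-stable open set $\Wc$ is dense in $X$. Since $P_\gamma$ is transitive on $P_\gamma o$, the set $\Uc$ is dense in $\Cc^-$. It contains $\Phi^{-1}(\xi')$, so it meets $\Cc$. Finally, $E$ identifies with $G\times_{Q\cap P_\gamma}\Cc^-$, and $\pi[g,x]=(gx,go)$ is a map of bundles over $\Oc=G/Q$. On the fibres over $o$ it is ${\rm q}_\gamma$. Hence ${\rm q}_\gamma:Q\times_{Q\cap P_\gamma}\Uc\to\Wc$ is a diffeomorphism.
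\end{proof}

\section{Proof of Theorem \ref{th:main}}

Write $\Delta=\Delta(X)$. Let $\Delta_{\rm dom}$, $\Delta^{\rm reg}_{\rm inf}$ and $\Delta^{\rm reg}_{\rm RP}$ be the convex subsets of $\ag_+$ defined by conditions 2, 3 and 4 of (B). Proposition \ref{prop:dominant} gives (C), and also the inclusions
$$
\Delta\subset\Delta_{\rm dom}\subset\Delta^{\rm reg}_{\rm inf}\cap\Delta^{\rm reg}_{\rm RP}.
$$
We prove (A) in \S\ref{sec:s1} and \S\ref{sec:s2}, and we complete (B) in \S\ref{sec:s3}.

\subsection{$\Delta_{\rm dom}\subset\Delta$}\label{sec:s1}

Let $\xi_0\in\ag_+\setminus\Delta$. Choose $\xi$ interior to $\ag_+$ with $\|\xi-\xi_0\|<\frac12\dist(\xi_0,\Delta)$. Let $\xi'$ and $(\gamma,\Cc)$ be given by Theorem \ref{th:construction}. Then $\|\gamma\|>\|\xi-\xi_0\|$, and so
$$
\langle\xi_0,\gamma\rangle-\langle\Phi(\Cc),\gamma\rangle=\langle\xi_0-\xi,\gamma\rangle-\|\gamma\|^2<0 .
$$
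Hence $\Delta=\Delta_{\rm dom}$. In particular $\Delta$ is convex.

\subsection{$\Delta$ is locally polyhedral}\label{sec:s2}

Let $\Pi$ be the affine hull of $\Delta$. For a convex set $F\subset\ag$, let $N_F\subset\ag$ be the orthogonal complement of the direction of its affine hull.

Let $\Sigma^+_\Delta$ be the set of positive roots orthogonal to $\Delta$. Let $\Delta'$ be the set of points of $\Delta$ at which all the other positive roots are positive. It contains the relative interior of every face that meets it, and that of $\Delta$ itself. Following \cite[\S5.3]{P1}, put $\gamma_\Delta=-\sum_{\alpha\in\Sigma_\Delta^+}\alpha\in N_\Delta$. The function $\langle-,\gamma_\Delta\rangle$ vanishes on $\Delta$ and is non-positive on $\ag_+$. The sum of the positive roots of a root system is strictly dominant, so $\gamma=\gamma_\Delta$ satisfies
\begin{equation}\label{eq:neg}
\langle\alpha,\gamma\rangle<0\qquad\text{for all }\alpha\in\Sigma^+_\Delta .
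\end{equation}

\begin{lemma}\label{lem:support}
Let $\gamma\in\ag$ be non-zero and satisfy (\ref{eq:neg}). Suppose that $\langle-,\gamma\rangle$ attains its minimum on $\Delta$ at $\xi'\in\Delta'$. Then points 1 and 3 of Theorem \ref{th:construction} hold for $\gamma$ and $\xi'$.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, the point $\xi'-\epsilon\gamma$ is interior to $\ag_+$ and lies outside $\Delta$. Its nearest point in $\Delta$ is $\xi'$. The conclusions are unchanged when $\epsilon\gamma$ is replaced by $\gamma$.
\end{proof}

For $x\in\Phi^{-1}(\Delta)$, put $\ag_x=\ag\cap\pg_x$ and $E_x=\Phi(x)+\ag_x^\perp\subset\ag$.

\begin{lemma}\label{lem:finite}
When $\Phi(x)$ ranges over a bounded part of $\Delta$, only finitely many affine spaces $E_x$ occur.
\end{lemma}

\begin{proof}
These points $x$ lie in a compact set. The closure of $\exp(i\ag)$ is a compact torus acting on $M$, so it has finitely many stabilizers on this set. Hence finitely many subspaces $\mathfrak b=\ag_x$ occur. For each of them, the fixed set $M^{\mathfrak b}$ is a closed submanifold, and finitely many of its components meet the compact set. On each component, the projection of $\mu$ on $\mathfrak b$ is constant by (\ref{eq:grad}).
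\end{proof}

Let $\xi'\in\Delta'$ lie on the boundary of $\Delta$ in $\Pi$, and let $x\in\Phi^{-1}(\xi')$. Choose $\eta\neq0$ parallel to $\Pi$ such that $\langle-,\eta\rangle$ is minimal on $\Delta$ at $\xi'$. The vectors of $\R_{>0}\eta+N_\Delta$ that satisfy (\ref{eq:neg}) form a non-empty open subset of $\R\eta\oplus N_\Delta$. By Lemma \ref{lem:support} they lie in $\ag_x$. So $E_x$ is a proper affine subspace of $\Pi$ containing $\xi'$. The points of $\Delta\setminus\Delta'$ lie in the proper subspaces $\Pi\cap\alpha^\perp$, for $\alpha\in\Sigma^+\setminus\Sigma^+_\Delta$.

Let $\Box$ be a closed cube of $\Pi$ centred at a point of $\Delta$. By Lemma \ref{lem:finite}, the part of the boundary of $\Delta$ inside $\Box$ lies in finitely many hyperplanes of $\Pi$. These cut the interior of $\Box$ into finitely many open cells, each contained in $\Delta$ or disjoint from it. The convex body $\Delta\cap\Box$ is the union of the closures of the cells it contains, so it is a polytope. This proves (A).

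\subsection{$\Delta^{\rm reg}_{\rm inf}\cup\Delta^{\rm reg}_{\rm RP}\subset\Delta$}\label{sec:s3}

Let $\xi_0\in\ag_+\setminus\Delta$. We construct regular pairs of both kinds whose inequality fails at $\xi_0$.

\medskip

\emph{Choice of a face.} There are a face $F$ of $\Delta$, of codimension at most one and meeting $\Delta'$, and a vector $\eta\in N_F$, such that
\begin{equation}\label{eq:sep}
\langle\xi_0,\eta\rangle<\langle F,\eta\rangle=\min_\Delta\langle-,\eta\rangle .
\end{equation}
If $\xi_0\notin\Pi$, take $F=\Delta$. If $\xi_0\in\Pi$, a segment from the relative interior of $\Delta$ to $\xi_0$ leaves $\Delta$ at a point of $\Delta'$. By (A), some facet $F$ through this point has an inward normal $\eta$ satisfying (\ref{eq:sep}).

For large $q$, the vector $\eta+q\gamma_\Delta$ satisfies both (\ref{eq:neg}) and (\ref{eq:sep}). So does every vector in some open neighbourhood $\Gamma$ of it in $N_F$. Lemma \ref{lem:support} applies to every $\gamma\in\Gamma$ and every $\xi'$ in the relative interior $F^\circ$.

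\medskip

\emph{Choice of $\gamma$.} For $x\in\Phi^{-1}(F^\circ)$ we get $N_F\subset\ag_x$, so $E_x$ lies in the affine hull of $F$. These spaces cover $F^\circ$, and there are countably many of them by Lemma \ref{lem:finite}. One of them is therefore the whole affine hull, and $N_F=\ag_x$ for the corresponding $x$. If $\ag$ is rational, $i\ag_x$ is the Lie algebra of a closed subgroup of the torus $\exp(i\ag)$. In that case $\Gamma$ contains a rational vector, which we take as $\gamma$. Otherwise we take any $\gamma\in\Gamma$.

\medskip

\emph{Choice of $\xi'$.} By (\ref{eq:grad}), the rank of $d\Phi_x$ is $\dim\pg-\dim\pg_x$. Let $K_\Delta$ be the centralizer of $\Delta$ in $K$, and let $d=\dim K/K_\Delta$. The set $\Phi(X)=K\Delta$ lies in the image of a smooth map $K/K_\Delta\times\Pi\to\pg$. So no linear image of $\Phi(X)$ in $\R^{d+\dim\Delta+1}$ has interior points. It follows that $d\Phi$ has rank at most $d+\dim\Delta$ everywhere, that is,
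\begin{equation}\label{eq:rank}
\dim_\pg(X)\geq\dim\pg-d-\dim\Delta .
\end{equation}

For $\xi\in\Delta'$, the space $[\kg,\xi]$ has dimension $d$ and is orthogonal to $\ag$. Hence the map $K\times F^\circ\to\pg$ has rank $r=d+\dim F$. Choose a linear map $\ell:\pg\to\R^r$ such that $\ell(KF^\circ)$ has interior points. By Sard's theorem, there are $k\in K$ and $\xi'\in F^\circ$ such that $\ell(k\xi')$ is a regular value of $\ell\circ\Phi$. Let $x\in\Phi^{-1}(\xi')$. Then $d\Phi$ has rank at least $r$ at $kx$, hence also at $x$. With (\ref{eq:rank}), this gives
$$
\dim\pg_x\leq\dim\pg-d-\dim F\leq\dim_\pg(X)+1 .
$$

\medskip

Let $\Cc$ be the union of the components of $X^\gamma$ that meet $\Phi^{-1}(\xi')$, and let $\Cc_1$ be the one through $x$. By Lemma \ref{lem:support}, $(\gamma,\Cc)$ is a real Ressayre's pair and $(\gamma,\Cc_1)$ is an infinitesimal one. Both are regular, by the last inequality and the choice of $\gamma$. By (\ref{eq:sep}), $\langle\xi_0,\gamma\rangle<\langle\xi',\gamma\rangle=\langle\Phi(\Cc),\gamma\rangle$. This completes the proof of Theorem \ref{th:main}. \qed

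\section{Appendix}

We show that finite smoothness is not enough. Fix $k\geq1$, and put $b_+=k+2$ and $b_-=k+3$. Take $U=U(1)$ and $G=\R_{>0}=\exp(\R\gamma)$, with $\gamma=1$. Let $\gamma$ act on $\C^8$ with an orthonormal basis of eigenvectors
$$
p_\pm,\ p'_\pm,\ q'_\pm,\ q_\pm\qquad\text{of weights}\qquad 0,\ 1,\ b_\pm-1,\ b_\pm .
$$
On $M=\mathbb P(\C^8)$, normalize the Fubini--Study metric so that $\Phi^\gamma([v])=-(\gamma v,v)/|v|^2$. Let $X$ be the union of the four fixed points $[p_\pm]$, $[q_\pm]$ and the four orbits
$$
\big\{[\,p_\epsilon+\delta t\,p'_\epsilon+\epsilon\,t^{b_\delta-1}q'_\delta+t^{b_\delta}q_\delta\,],\ t>0\big\},\qquad\epsilon,\delta\in\{+,-\}.
$$
Near $[p_\epsilon]$, the set $X$ is a graph over the coordinate $s=\delta t$. Near $[q_\delta]$, it is a graph over $s=\epsilon/t$. On each side of $s=0$, the other affine coordinates are zero or monomials in $s$ of degree at least $k+1$. So $X$ is a $G$-stable embedded circle of class $C^k$.

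At $[q_+]$, the element $\gamma$ acts on the tangent line of $X$ with weight $-1$. Since $\ngo=0$, the pair $(\gamma,\{[q_+]\})$ is a regular infinitesimal real Ressayre's pair. Its inequality is $\langle\xi,\gamma\rangle\geq-b_+$. This fails at the point $\xi=\Phi([q_-])$ of $\Delta(X)$, where $\langle\xi,\gamma\rangle=-b_-$. So Theorem \ref{th:main}\,(B) is false in class $C^k$.

\end{document}
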